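\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,framed,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\negl}{\mathrm{negl}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\Height}{\textsc{Height}}
\newcommand{\MapBack}{\textsc{MapBack}}

\title{Testing Intersections of Halfspaces with Relative Error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study relative-error property testing over Gaussian space. A tester has membership queries to a set $F\subseteq\R^n$ and samples from $N(0,I_n)$ conditioned on $F$, and distances are measured as a fraction of the Gaussian volume $p$ of $F$. For a single halfspace, the best known testers use $\poly(\log(1/p),1/\eps)$ oracle calls when they are told $p$, and at least $\sqrt n$ calls when they are not.

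We show that $\poly(1/\eps)$ calls suffice, for all $n$ and $p$ and with no information about $p$. More generally, our main result is that intersections of $k$ halfspaces are relative-error testable with $\poly(k/\eps)$ calls. This also gives a $\poly(k/\eps)$-query tester for such intersections in the standard Gaussian model, where the previous bound was $k^{\poly(\log(k)/\eps)}$.
\end{abstract}

\section{Introduction}

A set $F\subseteq\R^n$ is an \emph{intersection of $k$ halfspaces} if it is the solution set of $k$ linear inequalities. These sets are the feasible regions of linear programs and a basic concept class in learning theory \cite{KOS08}. In property testing they are a leading example of \emph{linear juntas}, sets determined by a few unknown directions \cite{DMN19,DMN21}.

Such a set can have arbitrarily small Gaussian volume, and then the standard testing model does not distinguish it from the empty set. The \emph{relative-error} model \cite{CDH25} is designed for this situation. This paper shows that intersections of halfspaces are testable in that model at a cost that depends on neither the dimension nor the volume.

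\subsection{Prior results on relative-error testing}

Let $\gamma=N(0,I_n)$ and $p=\gamma(F)$. The relative distance from $F$ to a set $F'$ is $\gamma(F\triangle F')/p$. A relative-error tester may query membership in $F$ and draw samples from $\gamma$ conditioned on $F$. The model over $\{0,1\}^n$ is the same, with the uniform distribution in place of $\gamma$.

Over $\{0,1\}^n$, testers whose cost is independent of the dimension and the volume are known for conjunctions and decision lists \cite{CPPS25a}, juntas and their subclasses \cite{CPPS25b}, and DNF formulas \cite{CPPS26}. Halfspaces are an exception. They are testable with $\poly(1/\eps)$ queries in the standard model \cite{MORS10}, but require $\tilde\Omega(\log n)$ calls with relative error \cite{CDH26a}.

Chen, De, Huang, Nadimpalli, Servedio and Yang \cite{CDH26b} then studied halfspaces over Gaussian space, and theirs is the work closest to ours. Given an accurate estimate of $p$, their tester makes $O(\eps^{-14}\log^{13}(1/p))$ calls. Given only a lower bound $p_{\min}\le p$, it makes
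\[
O\Big(\eps^{-2}\sqrt{n\log(1/p_{\min})}+\eps^{-12}\log^6(1/p_{\min})\Big)
\]
calls. These testers rest on inequalities for which halfspaces are extremal among sets of a given volume, which is why they need information about $p$.

\subsection{Relative-error testing over Gaussian space and our results}

This leaves two questions. Are Gaussian halfspaces relative-error testable at constant cost, or is some growth unavoidable, as it is over $\{0,1\}^n$? And what happens for several halfspaces? For the second question we know of no earlier relative-error result. In the standard model, De, Mossel and Neeman gave a tester exponential in $k$ \cite{DMN19}, and then a tolerant tester with $k^{\poly(\log(k)/\eps)}$ queries \cite{DMN21}. The latter is the bound used in recent applications \cite{DNOS26,Nad26}.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}llll@{}}
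\toprule
Class & Model & Earlier bound & This paper\\
\midrule
Halfspaces & relative, $p$ given & $\poly(\log(1/p),1/\eps)$ \cite{CDH26b} & $\poly(1/\eps)$\\
Halfspaces & relative, $p$ not given & $\sqrt n\,\poly(\log(1/p_{\min}),1/\eps)$ \cite{CDH26b} & $\poly(1/\eps)$\\
Intersections of $k$ & relative & --- & $\poly(k/\eps)$\\
Intersections of $k$ & standard & $k^{\poly(\log(k)/\eps)}$ \cite{DMN21} & $\poly(k/\eps)$\\
\bottomrule
\end{tabular}
\caption{Oracle calls needed for $\eps$-testing over $N(0,I_n)$.}
\end{table}

Our main theorem answers both questions.

\begin{theorem}[Relative-error testing of intersections of halfspaces]\label{thm:main}
For $k\ge1$ and $0<\eps<1/2$, intersections of $k$ halfspaces over $N(0,I_n)$ have a relative-error $\eps$-tester that uses $\poly(k/\eps)$ queries and samples. The bound is independent of $n$ and $p$, and the tester is given no information about $p$.
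\end{theorem}

Taking $k=1$ shows that the lower bound of \cite{CDH26a} has no Gaussian counterpart. The theorem also improves the standard-model bound.

\begin{corollary}\label{cor:std}
In the standard model over $N(0,I_n)$, intersections of $k$ halfspaces are $\eps$-testable with $\poly(k/\eps)$ queries.
\end{corollary}

The degree of our polynomial is large, and we have not tried to reduce it. We count only oracle calls and allow exact real arithmetic. Unlike the tester of \cite{DMN21}, ours is adaptive and is not tolerant.

\subsection{Techniques}

We start from the junta subclass tester of Chen, Pires, Pitassi and Servedio \cite{CPPS25b}. Its key idea is to examine a sparse function at its own scale, by taking a random satisfying assignment and rerandomizing whatever appears to be irrelevant. It has four phases. It finds relevant variables by binary search, checks the resulting oracles, and selects a low-dimensional hypothesis by implicit learning \cite{DLM07}. Finally it samples \emph{from the hypothesis} and maps the samples back to inputs, which exposes the errors that positive examples cannot reveal. We follow this plan with facets in place of variables. Implicit access to relevant directions was used earlier in \cite{DMN19,DMN21}.

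\begin{remark}[On rerandomizing in Gaussian space]
We cannot afford to learn the relevant directions, so we cannot resample their orthogonal complement directly. A fresh Gaussian vector moves a point by about $1$ along every facet normal, while the mass of $F$ may lie in an arbitrarily thin layer. Undoing that motion by binary search has a cost that grows as $p\to0$. We therefore never draw a fresh Gaussian in $\R^n$: every query is an affine combination of samples. This makes the tester insensitive to scale. The price is that the soundness proof must \emph{deduce} that the samples are Gaussian in the irrelevant directions.
\end{remark}

\begin{itemize}
\item Phase 1 builds an oracle $H:\R^n\to\R^k$. In the yes-case, $H(x)$ lists the heights of $x$ above the important facets. It is computed from finite differences of the gauge function, a familiar device in convex optimization (see \cite{LSV18}).

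\item Phase 2 rerandomizes. It multiplies a matrix of samples by a random rotation that nearly preserves their heights, and checks that the new columns lie in $F$. Rotation invariance of independent samples characterizes Gaussians \cite{Kac39}, and we need a robust, dimension-free statement of this kind. It has two parts.

The first is a self-improvement lemma: if Gaussian noise spoils a sample with probability $\eta$, then it spoils it badly only with probability about $\poly(k/\eps)\,\eta^2$. Otherwise a typical rotated frame would contain exactly one spoiled vector. As in the Kochen--Specker theorem \cite{KS67}, no marking of the sphere behaves this way. We prove this spectrally, in the manner of Klartag and Regev \cite{KR11}.

The second is an extremal argument. Among all noise covariances that rarely spoil a sample, take one of maximum determinant. We show that it essentially resamples all but a few directions. It follows that $H$ is nearly affine and that it nearly determines $F$.

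\item Phases 3 and 4 fit a Gaussian restricted to the positive orthant to the heights of the samples, and map draws from this hypothesis back to $\R^n$. The smallest consistent hypothesis of \cite{CPPS25b} is unavailable, because we do not know the Gaussian measure in height coordinates. We use a minimum-distance estimate \cite{DL01} instead. Its analysis uses self-concordance of a log-partition function, as in \cite{BE15}.
\end{itemize}

\subsection{Future work: relative-error testing of Boolean halfspaces?}

Our tester relies on rotations and on exact real queries, and neither is available over $\{0,1\}^n$. It remains open whether $\poly(\log n,1/\eps)$ calls suffice for halfspaces there. It would also be interesting to find the best exponents in Theorem~\ref{thm:main}.

\subsection{Organization}

Section~\ref{sec:alg} presents the tester and its subroutines. Appendix~\ref{sec:prelim} defines the models and states the published results that we use. Appendix~\ref{sec:analysis} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:std}.

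\section{Testing Intersections of Halfspaces}\label{sec:alg}

\subsection{Notation}

Let $D$ be $\gamma$ conditioned on $F$. For a sufficiently large absolute constant $C_0$, set
\[
m=\lceil (C_0k/\eps)^8\rceil,\quad M=m^9,\quad \delta=m^{-16},\quad \lambda=2^{-m},\quad \sigma_1=\lambda,\quad\sigma_2=\lambda^3,\quad\kappa=\lambda^5.
\]
Constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute, and we use freely that $m$ is large. A quantity is \emph{negligible}, written $\negl$, if it is at most $\exp(-m^{\Omega(1)})$.

Phase 1 defines a map $H:\R^n\to\R^k$. Maps act on matrices column by column, and $X\in F^m$ means that all $m$ columns of $X$ lie in $F$. A \emph{$\sigma$-labeled sample} is a pair $(x,H(x)+\sigma g)$ with $x\sim D$ and $g\sim N(0,I_k)$. A \emph{$\sigma$-frame} $(X,\zeta)\in\R^{n\times m}\times\R^{k\times m}$ has $m$ independent $\sigma$-labeled samples $(x^j,\zeta^j)$ as its columns.

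Let $\Pi_\zeta$ be the orthogonal projection of $\R^m$ onto the span of the all-ones vector $\one$ and the rows of $\zeta$. Its rank is $k+1$ almost surely. We call $\zeta$ \emph{spread} if every diagonal entry of $\Pi_\zeta$ is at most $m^{-2/3}$. Let $\Stab(\zeta)$ be the group of orthogonal matrices that fix the range of $\Pi_\zeta$ pointwise. For $t\in\R^k$, define the \emph{slice}
\[
\Sigma(\zeta,t)=\{u\in\R^m:\ |u|=1,\ \langle\one,u\rangle=1,\ \zeta u=t\}.
\]
A nonempty slice is a sphere in a translate of $\ker\Pi_\zeta$, so it has a uniform distribution.

Finally, let $P=[0,\infty)^k$, and let $\mathcal Q$ be the family of sets $\{z\in P:h(z)>0\}$ with $h$ a polynomial of degree at most two. Its VC dimension is $O(k^2)$.

\subsection{Overview of the Main Algorithm}

Phase 1 pushes samples slightly away from a central point $x^0$. When a pushed point leaves $F$ but satisfies all facets found so far, it witnesses a new facet. In Phase 2, checks (a) and (b) ask that $H$ respect affine combinations. Checks (c) and (d) ask that a combination of samples lie in $F$ when it has the same label as one of them. Phase 3 learns the distribution of the labels, and Phase 4 verifies the result in the reverse direction. Every step uses fresh samples.

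\begin{framed}
\noindent\textbf{Algorithm 1:} \textsc{Intersection-Tester}$(F,k,\eps)$

\medskip\noindent\textbf{Phase 1: Find relevant facets.}
Let $x^0$ be the average of $m$ samples, and let $\mathcal B=\emptyset$. Repeat $m^{23}$ times:
\begin{quote}
Draw $x\sim D$ and put $b=x^0+(1+m^{-2})(x-x^0)$. If $b\notin F$ and $\Height(b',b)>0$ for all $b'\in\mathcal B$, add $b$ to $\mathcal B$. Reject if $|\mathcal B|>k$.
\end{quote}
Define $H(x)$ to be the list $(\Height(b,x))_{b\in\mathcal B}$, padded with ones to length $k$.

\medskip\noindent\textbf{Phase 2: Test the heights.}
Run each check $5/\delta$ times, and reject if any run fails.
\begin{enumerate}
\item[(a)] Draw $x,y\sim D$. Require $|H(\frac{x+y}2)-\frac{H(x)+H(y)}2|\le\kappa$.
\item[(b)] Draw $X\sim D^M$ and a uniform $u\in\R^M$ with $|u|=\langle\one,u\rangle=1$. Require $|H(Xu)-H(X)u|\le\kappa$.
\item[(c)] Draw a $\sigma_1$-frame $(X,\zeta)$ and require that $\zeta$ be spread. Draw a Haar-random $O\in\Stab(\zeta)$. Require $XO\in F^m$ and $\|H(XO)-H(X)O\|_{\mathrm F}\le\kappa$.
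\item[(d)] Draw a $\sigma_1$-frame $(X,\zeta)$ and require that $\zeta$ be spread. Draw a uniform $u\in\Sigma(\zeta,\zeta^1)$ subject to $u_1=0$. Require $Xu\in F$ and $|H(Xu)-H(X)u|\le\kappa$.
\end{enumerate}

\noindent\textbf{Phase 3: Fit a hypothesis.}
Draw a $\sigma_2$-frame. Look for a distribution $Q$ that is a nondegenerate Gaussian with rational parameters conditioned on $P$, and that agrees with the empirical distribution of the labels to within $m^{-1/3}$ on every set in $\mathcal Q$. Reject if none exists. Otherwise take the first in a fixed enumeration.

\medskip\noindent\textbf{Phase 4: Sample the hypothesis and map back.}
Repeat $\lceil m^{1/4}\rceil$ times: draw $t\sim Q$ and a $\sigma_2$-frame $(X,\zeta)$, and reject unless $\MapBack(X,\zeta,t)$ returns a point of $F$.

\medskip\noindent Accept.
\end{framed}

\subsection{The \textsc{Height} and \textsc{MapBack} subroutines}

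For $y\in\R^n$, run $10m$ steps of bisection on $t\in[1/2,2]$, moving right when $x^0+t(y-x^0)\in F$. Let $\hat g(y)$ be the reciprocal of the final left endpoint. Define
\[
\Height(b,x)=1-\frac{\hat g\big(b+\lambda(x-x^0)\big)-\hat g(b)}{\lambda}.
\]
For every $F$ this is a deterministic measurable function, and it costs $O(m)$ queries.

\begin{lemma}\label{lem:height}
Let $F=\{a_j\ge0\text{ for all }j\}$, where the $a_j$ are affine and $a_j(x^0)=1$. Put $y=b+\lambda(x-x^0)$. Suppose that one index $i$ minimizes both $a_j(b)$ and $a_j(y)$, and that both minima lie in $[-1,1/2]$. Then $|\Height(b,x)-a_i(x)|\le12\lambda^9$.
\end{lemma}
\begin{proof}
The ray from $x^0$ through $y$ leaves $F$ at time $1/(1-a_i(y))\in[1/2,2]$. Hence $\hat g(y)$ is within $6\lambda^{10}$ of $1-a_i(y)$, and the same holds for $b$. Now use $a_i(y)-a_i(b)=\lambda(a_i(x)-1)$.
\end{proof}

The subroutine $\MapBack(X,\zeta,t)$ fails if $\Sigma(\zeta,t)$ is empty. Otherwise it returns $Xu$ for a uniform $u\in\Sigma(\zeta,t)$. To analyze it, fix an affine map $A:\R^n\to\R^k$ and let
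\begin{equation}\label{eq:joint}
x\sim\gamma,\qquad z=A(x)+\sigma_2g,\qquad \Gamma=\text{the law of }z,\qquad q(t)=\Pr[x\in F\mid z=t],
\end{equation}
where $g\sim N(0,I_k)$. Note that $\Gamma$ is a nondegenerate Gaussian.

\begin{lemma}\label{lem:mapback}
Let $S\subseteq\R^k$ and $\beta\le1/2$ satisfy
\begin{equation}\label{eq:explains}
\Pr[1_F(x)\ne1_S(z)]\le\beta p\qquad\text{and}\qquad D\big(|H-A|>\lambda^{7/2}\big)\le\beta.
\end{equation}
Call $(x,z)$ conditioned on $z\in S$ an \emph{ideal sample}.
\begin{enumerate}
\item A $\sigma_2$-labeled sample is within total variation distance $2\beta+\negl$ of an ideal sample.
\item Let $(X,\zeta)$ consist of independent ideal samples. Conditioned on any $\zeta$ with $\Sigma(\zeta,t)\ne\emptyset$, the output of $\MapBack(X,\zeta,t)$ lies in $F$ with probability $q(t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Replacing $H$ by $A$ in the label costs at most $\beta+\lambda^{7/2}/\sigma_2$ in total variation. Conditioning on $z\in S$ instead of $x\in F$ costs at most $\beta$. This proves the first part.

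The law of $x$ given $z=t$ is $N(\mu(t),V)$, with $\mu$ affine and $V$ independent of $t$. Given $\zeta$, the columns of $X$ are independent with laws $N(\mu(\zeta^j),V)$. For $u\in\Sigma(\zeta,t)$, the point $Xu$ therefore has law $N(\sum_ju_j\mu(\zeta^j),|u|^2V)=N(\mu(t),V)$.
\end{proof}

\appendix
\section{Background and Preliminaries}\label{sec:prelim}

\subsection{The testing models}

All sets are Borel. A halfspace is a set $\{x:\langle w,x\rangle\ge\theta\}$, where $w=0$ is allowed. A \emph{relative-error $\eps$-tester} for a class $\mathcal C$ has membership queries to a set $F$ with $p=\gamma(F)>0$, and independent samples from $D$. With probability at least $2/3$, it must accept if $F\in\mathcal C$ and reject if $\gamma(F\triangle F')\ge\eps p$ for all $F'\in\mathcal C$. A \emph{standard} tester has only queries, and its threshold is $\eps$ in place of $\eps p$. We write $\mu|_S$ for $\mu$ conditioned on $S$.

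\subsection{Tools from probability}

\begin{fact}[Log-concave measures]\label{fact:lc}
Let $\mu$ be a log-concave probability measure on $\R^r$.
\begin{enumerate}
\item Marginals, convolutions and restrictions to convex sets preserve log-concavity. If $\{(x,t):x\in K_t\}$ is convex, then $t\mapsto\mu(K_t)$ is log-concave \cite{Pre73}.
\item If $B$ is symmetric and convex and $\mu(B)\ge0.9$, then $\mu(\R^r\setminus tB)\le3^{-t}$ for $t\ge1$ \cite{Bor74}.
\item Suppose $\mu$ has mean zero, identity covariance and density $h$. Its marginal in any unit direction has density at most $1$, and $2^{-r}\le h(v)/h(0)\le2^r$ for $|v|\le1/9$ \cite[Lemma 5.5, Theorem 5.14]{LV07}.
\item Every nonzero polynomial $h$ of degree at most two satisfies $\|h\|_{L^3(\mu)}=O(\|h\|_{L^2(\mu)})$ and $\mu(|h|\le\alpha\|h\|_{L^2(\mu)})=O(\sqrt\alpha)$ \cite{CW01}.
\end{enumerate}
\end{fact}

\begin{fact}[VC bounds \cite{DL01,HW87}]\label{fact:vc}
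Take $N\ge2$ independent samples and a set family of VC dimension $v\ge1$. With probability $1-\xi$, all empirical frequencies are accurate to $O(\sqrt{(v+\log(1/\xi))/N})$. With probability $1-\xi$, every set that contains no sample has measure $O((v\log N+\log(1/\xi))/N)$.
\end{fact}

For a symmetric matrix $0\preceq R\preceq I$, an \emph{$R$-correlated pair} $(x,x')$ is jointly Gaussian with both marginals $\gamma$ and $\E[xx'^{\top}]=R$. Such a pair is exchangeable. For $\psi\in L^2(\gamma)$, expand $\psi$ in the Hermite basis for an eigenbasis of $R$, with eigenvalues $r_i$. Then \cite[Chapter 11]{OD14}
\begin{equation}\label{eq:mehler}
\E\big[\psi(x)\overline{\psi(x')}\big]=\sum_{\alpha\in\mathbb N^n}|\hat\psi(\alpha)|^2\prod_ir_i^{\alpha_i}.
\end{equation}
The left side is continuous in $R$, as one sees by approximating $\psi$ with bounded continuous functions.

We also need three consequences of standard results.

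\begin{lemma}\label{lem:spread}
Let $t$ and the $m$ columns of $\zeta$ be independent draws from a nondegenerate log-concave distribution on $\R^k$. Except with negligible probability, $\zeta$ is spread and $\Sigma(\zeta,t)\neq\emptyset$.
\end{lemma}
\begin{proof}
Both properties are affinely invariant, so assume mean zero and identity covariance. Let $\varphi(z)=\langle a,z\rangle+b$ with $|a|^2+b^2=1$. Then $\Pr[|\varphi|\ge1/8]\ge1/2$, by Fact~\ref{fact:lc}(3) if $|a|\ge1/2$ and by Chebyshev's inequality otherwise. By Fact~\ref{fact:vc}, except with negligible probability, $\sum_j\varphi(\zeta^j)^2\ge m/256$ for all such $\varphi$. By Fact~\ref{fact:lc}(2) we may also assume that $t$ and all $\zeta^j$ have norm at most $m^{1/8}$. So for every affine $\varphi$ and every $z\in\{t,\zeta^1,\dots,\zeta^m\}$,
\[
\varphi(z)^2\le m^{-2/3}\sum_j\varphi(\zeta^j)^2 .
\]
The range of $\Pi_\zeta$ consists of the vectors $(\varphi(\zeta^j))_j$, so $\zeta$ is spread. The shortest solution $u$ of $\langle\one,u\rangle=1$, $\zeta u=t$ is a vector of this form, and $|u|^2=\varphi(t)\le m^{-1/3}|u|$. Thus $|u|<1$, and the slice is nonempty.
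\end{proof}

\begin{lemma}\label{lem:sphere}
Let $N\ge m/2$ and $|t|\le2m^{-2/3}$. Let $B$ be a subset of the unit sphere of $\R^N$ of normalized measure $\mu\ge1/(2m)$. A uniformly random pair of unit vectors with inner product $t$ lies in $B\times B$ with probability at least $\mu^2/2$.
\end{lemma}
\begin{proof}
Write $1_B=\sum_\ell Y_\ell$ in spherical harmonics. By the Funk--Hecke and Laplace formulas \cite{Mul66}, the probability is $\sum_\ell c_\ell\|Y_\ell\|_2^2$, where $c_\ell=\E(t+i\sqrt{1-t^2}\,s)^\ell$ and $s$ is a coordinate of a uniform unit vector in $\R^{N-1}$. Thus $c_0=1$ and $|c_1|,|c_2|=O(m^{-2/3})$. For $\ell\ge3$ we have $|c_\ell|\le\E(t^2+s^2)^{3/2}=O(m^{-3/2})$.

A homogeneous polynomial of degree $\ell$ satisfies $\|Y\|_4\le3^{\ell/2}\|Y\|_2$ under the Gaussian measure \cite{OD14}. It satisfies the same bound on the sphere, because a Gaussian vector $g$ has $\E|g|^{4\ell}\ge(\E|g|^{2\ell})^2$. So $\|Y_\ell\|_2^2=\langle1_B,Y_\ell\rangle\le\mu^{3/4}3^{\ell/2}\|Y_\ell\|_2$, that is, $\|Y_\ell\|_2^2\le3^\ell\mu^{3/2}$. The probability is therefore at least $\mu^2-O(m^{-2/3}\mu^{3/2})-O(m^{-3/2}\mu)\ge\mu^2/2$.
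\end{proof}

\begin{lemma}\label{lem:twogauss}
Let $\Gamma$ be a nondegenerate Gaussian on $\R^k$, and let $Q$ be another one conditioned on $P$. If $\dtv(\Gamma|_S,Q)\le\xi$ for $\xi$ below a suitable absolute constant, then $\Gamma(S\triangle P)=O(\xi)\,\Gamma(S)$.
\end{lemma}
\begin{proof}
Identify measures with their densities. On $P$, the function $h=\log(\Gamma/(\Gamma(S)Q))$ is a polynomial of degree at most two. We have $Q(S)\ge1-\xi$ and $\int_S|e^h-1|\,dQ\le2\xi$, so $Q(|h|\le16\xi)\ge1/2$. Fact~\ref{fact:lc}(4) gives $\|h\|_{L^2(Q)}=O(\xi)$.

Let $\Lambda(t)=\log\E_Qe^{th}$. For $t\in[0,1]$, the measure proportional to $e^{th}Q$ is again a Gaussian conditioned on $P$, so it is log-concave. The variance and third central moment of $h$ under it are $\Lambda''(t)$ and $\Lambda'''(t)$. Fact~\ref{fact:lc}(4) gives $|\Lambda'''|=O((\Lambda'')^{3/2})$. So either $h$ is constant or $(\Lambda'')^{-1/2}$ is $O(1)$-Lipschitz. Since $\Lambda''(0)=O(\xi^2)$, in both cases $\Lambda''=O(\xi^2)$ throughout $[0,1]$. Also $\Lambda(0)=0$ and $|\Lambda'(0)|=O(\xi)$. Hence $\Gamma(P)/\Gamma(S)=e^{\Lambda(1)}\le1+O(\xi)$. Together with $\Gamma(S\setminus P)\le\xi\,\Gamma(S)$, this proves the lemma.
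\end{proof}

\section{Completeness and soundness of the tester: Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:std}}\label{sec:analysis}

\subsection{The analysis when $F$ is an intersection of $k$ halfspaces}

In this subsection $F$ is an intersection of $k$ halfspaces, so $D$ is log-concave. Let $V$ be the span of the normals and let $r=\dim V\le k$. Let $\|v\|$ be the length of the projection of $v$ to $V$, in coordinates in which the projection of $D$ has identity covariance. For an affine function of this projection, the Lipschitz constant with respect to $\|\cdot\|$ equals the standard deviation under $D$. Put $s=m^{-2}$ and $\pi=m^{-18}$.

\subsubsection{Phases 1 and 2}

By Chebyshev's inequality, $\|x^0-\E_Dx\|\le1/20$ with probability $1-O(k/m)$. Fix such an $x^0$. By Fact~\ref{fact:lc}(3), $F$ contains the ball of radius $1/20$ around $x^0$, and the projected density varies by a factor of at most $4^r$ on that ball. We may therefore write $F=\{a_j\ge0\text{ for all }j\}$, using at most $k$ distinct nonconstant affine functions with $a_j(x^0)=1$. Each $a_j$ is $20$-Lipschitz. By Fact~\ref{fact:lc}(2), a sample is within distance $m/2$ of $x^0$ except with negligible probability.

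We first show that Phase 1 makes progress as long as an important facet is missing.

\begin{lemma}\label{lem:progress}
Let $K\supseteq F$ be defined by a subset of the inequalities $a_j\ge0$. If $\gamma(K\setminus F)>\pi p$, then a point $b$ drawn as in Phase 1 lies in $K\setminus F$ with probability $\Omega(m^{-21})$.
\end{lemma}
\begin{proof}
Work in $V$, in the coordinates above, with the origin at $x^0$. Let $\nu$ be the projection of $\gamma/p$. Its density $h$ is log-concave on all of $V$, and its restriction to $F$ is the projection of $D$. Let $B$ be the ball of radius $m$.

As $t$ grows from $1$ to $\infty$, $\nu(K\cap tF)$ moves continuously from $1$ to $\nu(K)>1+\pi$. Choose $K'=K\cap tF$ with $\nu(K')=1+\pi$. The ball of radius $10\sqrt k$ has mass at least $0.9$ under $\nu|_{K'}$, so the complement of $B$ has negligible mass by Fact~\ref{fact:lc}(2). Hence $\nu(K\cap B)\ge1+\pi/2$.

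The function $v(t)=\nu(K\cap B\cap tF)$ is log-concave by Fact~\ref{fact:lc}(1). It has $v(1)\in[1/2,1]$, and $v(20m)\ge1+\pi/2$ because $B\subseteq20mF$. So the set $Z=K\cap B\cap((1+s)F\setminus F)$ satisfies
\[
\nu(Z)=v(1+s)-v(1)=\Omega(s\pi/m)=\Omega(m^{-21}).
\]
For $z\in Z$, concavity of $\log h$ on the segment from $-z/(20|z|)$ to $z$ gives $\log(h(z)/h(0))\le20|z|\,r\ln4\le28mk$. Therefore
\[
h\big(z/(1+s)\big)\ge h(z)\big(h(0)/h(z)\big)^{s/(1+s)}\ge h(z)/e .
\]
Since $Z/(1+s)\subseteq F$, we conclude that $\Pr[b\in Z]=(1+s)^{-r}\int_Zh(z/(1+s))\,dz=\Omega(\nu(Z))$.
\end{proof}

\begin{lemma}\label{lem:phase1}
Except with negligible probability, Phase 1 does not reject, and there is an affine $A:\R^n\to\R^k$ with the following properties.
\begin{enumerate}
\item $|H(x)-A(x)|\le\lambda^8$ whenever $\|x-x^0\|\le\lambda^{-1/3}$.
\item The set $K=A^{-1}(P)$ contains $F$, and $\gamma(K\setminus F)\le\pi p$.
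\item $D(\min_iA_i<t)\le kmt$ for every $t>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Fact~\ref{fact:lc}(3), except with negligible probability every point $b$ drawn in Phase 1 has $\|b-x^0\|\le m$ and is at distance more than $\lambda^{1/2}$ from all hyperplanes $\{a_i=0\}$ and $\{a_i=a_j\}$. Assume this.

Suppose $b\notin F$, and let $i$ minimize $a_i(b)$, so that $-s\le a_i(b)<0$. If $\|x-x^0\|\le\lambda^{-1/3}$, then $b+\lambda(x-x^0)$ is within $\lambda^{2/3}$ of $b$. So Lemma~\ref{lem:height} applies, and $\Height(b,x)$ is within $12\lambda^9$ of $a_i(x)$. Since $a_i(x^0)-a_i(b)>1$, the standard deviation of $a_i$ is at least $1/m$. In particular, $|a_i(b'')|\ge\lambda^{1/2}/m$ at every later point $b''$, so $\Height(b,b'')$ has the sign of $a_i(b'')$.

Let $K$ be defined by the inequalities $a_i\ge0$ associated with the points stored so far. We have shown that $b$ is stored exactly when $b\in K\setminus F$, and then it contributes a new inequality. This happens at most $k$ times, so Phase 1 does not reject. By Lemma~\ref{lem:progress}, while $\gamma(K\setminus F)>\pi p$, each of the $m^{23}$ rounds stores a point with conditional probability $\Omega(m^{-21})$. So property 2 fails at the end with negligible probability.

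Let $A$ list the discovered functions $a_i$, padded with ones. Property 1 was shown above. Property 3 holds because each discovered $a_i$ is nonnegative under $D$ and has density at most $m$.
\end{proof}

Fix an outcome of Phase 1 with these properties.

\begin{lemma}\label{lem:yes2}
Each run of a check in Phase 2 fails with probability $O(m^{-17})$.
\end{lemma}
\begin{proof}
Every point at which $H$ is evaluated is an affine combination of at most $M$ samples, with coefficient vector of norm at most $1$. Except with negligible probability, it lies in the ball of property 1. Since $A$ is affine, all the inequalities involving $\kappa$ then hold.

In (c) and (d) we may replace $\zeta$ by $A(X)+\sigma_1G$, with $G$ a standard Gaussian matrix, at negligible cost in total variation. Lemma~\ref{lem:spread} then shows that $\zeta$ is spread. It remains to prove that $XO\in F^m$ with probability $1-O(m\pi)$, for any random $O\in\Stab(\zeta)$ whose conditional law depends only on $\zeta$. This covers (d) too, since there $u=Oe_1$ for such an $O$.

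We have $A(XO)-A(X)=\sigma_1(G-GO)$. By property 3, $XO\in K^m$ except with negligible probability. For fixed $\zeta$ and $O$, the substitution $Y=XO$ preserves both $\gamma^m$ and $\|\zeta-A(X)\|_{\mathrm F}$. Making this substitution and dropping the condition $X\in F^m$ gives
\[
\Pr[XO\in K^m\setminus F^m]\le p^{-m}\gamma^m(K^m\setminus F^m)\le(1+\pi)^m-1=O(m\pi).\qedhere
\]
\end{proof}

\subsubsection{Phases 3 and 4}

\begin{lemma}\label{lem:yes3}
Condition \eqref{eq:explains} holds with $S=P$ and $\beta=2\pi$.
\end{lemma}
\begin{proof}
The second inequality follows from property 1. For the first, property 3 gives $\Pr[x\in F,\,z\notin P]\le\negl\cdot p$, and property 2 gives $\gamma(K\setminus F)\le\pi p$. It remains to bound $\Pr[x\notin K,\,z\in P]$.

The function $v(t)=\gamma(\min_iA_i\ge t)$ is log-concave. With $t_0=1/(4km)$, property 3 gives $v(t_0)\ge3p/4\ge v(0)/2$. So $v(-t)\le2^{t/t_0}v(0)$ for $t\ge0$. Hence
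\[
\Pr[x\notin K,\,z\in P]\le v(0)\,\E\big[2^{\sigma_2|g|/t_0}-1\big]\le\negl\cdot p.\qedhere
\]
\end{proof}

By Lemma~\ref{lem:mapback} and Fact~\ref{fact:vc}, with probability at least $0.99$ the labels in Phase 3 agree with $\Gamma|_P$ to within $m^{-1/3}/2$ on $\mathcal Q$. Assume this. A rational approximation of $\Gamma$ is then a valid choice, so Phase 3 does not reject. The chosen $Q$ agrees with $\Gamma|_P$ to within $2m^{-1/3}$ on $\mathcal Q$. The set on which $Q$ has the larger density belongs to $\mathcal Q$, so $\dtv(Q,\Gamma|_P)\le2m^{-1/3}$.

Consider a round of Phase 4. Replace $Q$ by $\Gamma|_P$ and the frame by ideal samples, at a total cost of $O(m^{-1/3})$. The slice is then nonempty except with negligible probability, by Lemma~\ref{lem:spread}. By Lemma~\ref{lem:mapback}, the output misses $F$ with probability at most $\Pr[x\notin F\mid z\in P]=O(\pi)$. So each round rejects with probability $O(m^{-1/3})$.

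\subsubsection{Putting the pieces together}

\begin{theorem}\label{thm:yes}
If $F$ is an intersection of $k$ halfspaces, Algorithm 1 accepts with probability at least $0.9$.
\end{theorem}
\begin{proof}
The four phases contribute failure probabilities $O(k/m)$, $O(m^{-17}/\delta)=O(1/m)$, $0.01$ and $O(m^{-1/12})$.
\end{proof}

\subsection{The analysis when $F$ is far from every intersection of $k$ halfspaces}

\subsubsection{Phases 1 and 2}

Fix any outcome of Phase 1 that does not reject. We assume nothing about the resulting function $H$ except the following. If it is false, Phase 2 rejects with probability at least $1-e^{-5}$.

\begin{assumption}\label{ass}
Each of the checks (a)--(d) fails with probability at most $\delta$.
\end{assumption}

Let $\mu_R$ be the law of an $R$-correlated pair $(x,x')$ conditioned on $x\in F$. Define
\[
d(x,x')=\begin{cases}|H(x)-H(x')|&\text{if }x,x'\in F,\\ \infty&\text{otherwise.}\end{cases}
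\]
We will repeatedly use that
\begin{equation}\label{eq:dom}
\mu_R(x'\in B)\le\gamma(B)/p=D(B)\qquad\text{for all }B\subseteq F.
\end{equation}
Thus perturbed samples that stay in $F$ fail a check no more often than true samples do. The following self-improvement lemma is proved in Appendix~\ref{sec:improve}.

\begin{lemma}\label{lem:improve}
Under Assumption~\ref{ass}, for all $0\preceq R\preceq I$, $\tau\in[\lambda^4,\lambda^2]$ and $\eta>0$,
\[
\mu_R(d>\tau)\le\eta\quad\Longrightarrow\quad\mu_R(d>4m\tau)\le8m^4\eta^2+41m^3\delta .
\]
\end{lemma}

We use it first to show that all but a few directions can be rerandomized.

\begin{lemma}\label{lem:lowdim}
Let $\tau=\lambda^4$ and $\eta=m^{-10}$. Under Assumption~\ref{ass}, there is a subspace $E$ of dimension at most $m$ whose orthogonal projection $\Pi_E$ satisfies $\mu_{\Pi_E}(d>\tau)\le12\eta$.
\end{lemma}
\begin{proof}
Define $\Phi(R)=\E_{\mu_R}[1-\exp(-d^2/2\tau^2)]$. Then
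\begin{equation}\label{eq:phi}
\E_{\mu_R}\min(1,d^2/\tau^2)\le3\Phi(R).
\end{equation}
Let $\psi_w=p^{-1/2}1_Fe^{i\langle w,H\rangle}$ for $w\sim N(0,\tau^{-2}I_k)$. We have $1-\Phi(R)=\E_w\E[\psi_w(x)\overline{\psi_w(x')}]$. By \eqref{eq:mehler}, $\Phi$ is continuous, $\Phi(I)=0$, and $\Phi(R)$ is an average of the numbers $1-\prod_ir_i^{\alpha_i}$ with weights that depend only on the eigenbasis. Comparing term by term gives two facts:
\begin{enumerate}
\item[(i)] $\Phi(R^4)\le4\Phi(R)$.
\item[(ii)] If $E$ is spanned by the eigenvectors of $R$ with eigenvalue at least $3/4$, then $\Phi(\Pi_E)\le4\Phi(R)$.
\end{enumerate}
Choose $C$ to maximize $\det C$ subject to $0\preceq C\preceq I$ and $\Phi(I-C)\le\eta$. By continuity the maximum exists and is positive. Put $R=I-C$, and let $E$ be as in (ii). By (ii) and \eqref{eq:phi}, it suffices to prove that $\dim E\le m$.

\medskip\noindent\emph{Step 1: $H$ is nearly linear in the noise.}
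By \eqref{eq:phi} and Lemma~\ref{lem:improve},
\[
\theta:=\mu_R(d>4m\tau)\le72m^4\eta^2+41m^3\delta=O(m^{-13}).
\]
Let $T=C^{1/2}$. Write $x=c+Tg_0$ and $x'=c+Tg$, with $c\sim N(0,R)$ and $g_0,g\sim\gamma$ independent. Condition on $x\in F$. This affects only $a=(c,g_0)$, so $g$ remains standard Gaussian. Define $\Delta_a(g)=H(x')-H(x)$ if $d(x,x')\le4m\tau$, and $\Delta_a(g)=0$ otherwise. By \eqref{eq:phi}, $\E|\Delta_a(g)|^2\le48m^2\eta\tau^2$. Write its Hermite expansion as
\[
\Delta_a(g)=b_a+W_ag+\Delta_a^{\ge2}(g),
\]
and let $W=\E_aW_a\in\R^{k\times n}$. Then $\|W\|_{\mathrm F}^2\le48m^2\eta\tau^2$.

Take two independent copies $(a_1,g_1)$ and $(a_2,g_2)$. By \eqref{eq:dom} and check (a), with probability at least $1-2\theta-\delta$ the sum $\Delta_{a_1}(g_1)+\Delta_{a_2}(g_2)$ is within $2\kappa$ of
\[
2H\big((x_1'+x_2')/2\big)-H(x_1)-H(x_2).
\]
Given $a_1,a_2$, this vector is a function of $g_1+g_2$. Project it onto the ball of radius $8m\tau$, which contains the sum. The mean squared distance between the sum and this projection is at most
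\[
\rho:=4\kappa^2+(16m\tau)^2(2\theta+\delta)=O(m^{-11})\,\tau^2 .
\]
Put $g_+=(g_1+g_2)/\sqrt2$. A degree-$\ell$ Hermite component $\varphi$ satisfies $\E[\varphi(g_1)\mid g_+]=2^{-\ell/2}\varphi(g_+)$. So for fixed $a_1,a_2$, the squared $L^2$ distance from the sum to the space of functions of $g_+$ is
\[
\sum_{\ell\ge1}\Big(\|\Delta^{\ell}_{a_1}\|^2+\|\Delta^{\ell}_{a_2}\|^2-2^{-\ell}\|\Delta^{\ell}_{a_1}+\Delta^{\ell}_{a_2}\|^2\Big)
\ge\tfrac12\Big(\|W_{a_1}-W_{a_2}\|_{\mathrm F}^2+\|\Delta^{\ge2}_{a_1}\|^2+\|\Delta^{\ge2}_{a_2}\|^2\Big).
\]
Averaging over $a_1$ and $a_2$ gives
\begin{equation}\label{eq:linear}
\E|\Delta_a(g)-b_a-Wg|^2\le\rho .
\end{equation}

\medskip\noindent\emph{Step 2: Shrink the noise in $k$ directions.}
Let $\Pi_W$ be the projection onto the row space of $W$. Put $s=1/(1000m^2)$ and
\[
C'=T\big(I-(1-s)\Pi_W\big)T.
\]
Then $0\preceq C'\preceq C$ and $\det C'\ge s^k\det C$. Let $(g,g')$ be a $(1-s)\Pi_W$-correlated pair independent of $a$, and put $x''=c+Tg'$. Before conditioning, $(x',x'')$ is an $(I-C')$-correlated pair. Also $\E|W(g-g')|^2=2s\|W\|_{\mathrm F}^2$.

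We bound $\Phi(I-C')$ using this pair. The event $x'\in F$, $x\notin F$ contributes at most $\theta$, by exchangeability of $x$ and $x'$. The event that $x\in F$ and one of $d(x,x')$, $d(x,x'')$ exceeds $4m\tau$ contributes at most $2\theta$. In the remaining case $d(x',x'')=|\Delta_a(g)-\Delta_a(g')|$. By \eqref{eq:linear},
\[
\Phi(I-C')\le3\theta+\frac{3\big(2\rho+2s\|W\|_{\mathrm F}^2\big)}{2\tau^2}\le O(m^{-11})+0.144\,\eta\le\eta/4 .
\]

\medskip\noindent\emph{Step 3: Amplify.}
Let $C''=I-(I-C')^4$. By (i), $\Phi(I-C'')\le\eta$, so $\det C''\le\det C$. The map $y\mapsto1-(1-y)^4$ does not decrease any $y\in[0,1]$, and it at least doubles every $y\le1/4$. Since $C'\preceq C$, at least $\dim E$ eigenvalues of $C'$ are at most $1/4$. Hence $\det C''\ge2^{\dim E}s^k\det C$. It follows that $\dim E\le k\log_2(1/s)\le m$.
\end{proof}

Next we show that $H$ is close to a single affine map.

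\begin{lemma}\label{lem:affine}
Under Assumption~\ref{ass}, some affine $A:\R^n\to\R^k$ has $D(|H-A|>\lambda^{7/2})\le m^{-7}$.
\end{lemma}
\begin{proof}
Take $E$, $\tau$ and $\eta$ from Lemma~\ref{lem:lowdim}. Draw $X\sim D^M$ and $u$ as in check (b). Let $\Xi=\Pi_EX$ and $X'=\Xi+Y$, where the columns of $Y$ are fresh standard Gaussians in $E^\perp$. With probability at least $1-12M\eta$, corresponding columns of $X$ and $X'$ all have $d\le\tau$. By \eqref{eq:dom}, the probability that this holds and check (b) fails on $(X',u)$ is at most $\delta$. Given $X$ and $u$, the vector $y=Yu$ is standard Gaussian in $E^\perp$. So with $y$ independent of $(X,u)$,
\begin{equation}\label{eq:fiber}
\Pr\big[|H(\Xi u+y)-H(X)u|>2\sqrt M\tau\big]\le12M\eta+\delta=O(1/m).
\end{equation}

Let $\Pi$ be the projection of $\R^M$ onto the span of $\one$ and the rows of $\Xi$, and let $B=H(X)(I-\Pi)$. Given $X$, the reflected vector $u'=2\Pi u-u$ has the same law as $u$, and $\Xi u'=\Xi u$. Apply \eqref{eq:fiber} to both $u$ and $u'$ with the same $y$. Since $H(X)(u-u')=2Bu$, this gives $|Bu|\le2\sqrt M\tau$ with probability $1-O(1/m)$.

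Every unit vector $e\perp\one$ satisfies $|\langle e,u\rangle|\ge1/(2\sqrt M)$ with probability at least $1/2$. Taking $e$ to be a top right singular vector of $B$, we get $\|B\|_{\mathrm{op}}\le4M\tau$ with probability $1-O(1/m)$ over $X$. Now $H(X)\Pi=A(X)$ for an affine map $A$ that depends only on the projection to $E$. So with this probability, some such $A$ satisfies $|H(x^j)-A(x^j)|\le4M\tau$ for all $j$.

Fix a coordinate $i$. As $A$ varies, the events $|H_i(x)-A_i(x)|>4M\tau$ are unions of two halfspaces in the variables $(\Pi_Ex,H_i(x))$, so they have VC dimension $O(m)$. By Fact~\ref{fact:vc}, with probability at least $3/4$, for all $i$ every such event that contains no column of $X$ has measure $O(m\log m/M)$. Some $X$ satisfies both conclusions. For its map $A$, we have $|H-A|\le4\sqrt kM\tau\le\lambda^{7/2}$ outside a set of measure $O(km\log m/M)\le m^{-7}$.
\end{proof}

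Fix this $A$, and adopt the notation of \eqref{eq:joint}. A second use of Lemma~\ref{lem:improve} shows that the label nearly determines membership in $F$.

\begin{lemma}\label{lem:junta}
Under Assumption~\ref{ass}, condition \eqref{eq:explains} holds with $S=\{q>1/2\}$ and $\beta=2m^{-5}$.
\end{lemma}
\begin{proof}
For $t\in[0,1]$, let $c_t=\sqrt{1-t}\,x+\sqrt t\,g_0$ with $g_0\sim\gamma$ independent. Let $x'$ be an independent copy of $x$ given $(z,c_t)$. If $L$ is the linear part of $A$, then $(x,x')$ is $R_t$-correlated, where
\[
R_t=I-t\,\big(I+t\sigma_2^{-2}L^\top L\big)^{-1}.
\]
So $v(t)=\mu_{R_t}(x'\notin F)$ is continuous, and $v(0)=0$.

The pairs $(x,z)$ and $(x',z)$ have the same law. By Lemma~\ref{lem:affine}, the event that $x\in F$ and $|H(x)-z|>\lambda^2/2$ has probability at most $(m^{-7}+\negl)\,p$, and the same holds for $x'$. Therefore $\mu_{R_t}(\lambda^2<d<\infty)\le3m^{-7}$ for every $t$.

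Suppose $v(t)=m^{-5}$ for some $t$. Then $\mu_{R_t}(d>\lambda^2)\le2m^{-5}$, and Lemma~\ref{lem:improve} gives
\[
v(t)\le\mu_{R_t}(d>4m\lambda^2)\le32m^{-6}+41m^{-13}<m^{-5},
\]
a contradiction. By continuity, $v(1)<m^{-5}$.

At $t=1$ the points $x$ and $x'$ are independent given $z$, so $\E[q(z)(1-q(z))]=p\,v(1)$. We finish by plurality decoding, as in \cite{CPPS25b}:
\[
\Pr[1_F(x)\ne1_S(z)]=\E\min(q,1-q)\le2\,\E[q(1-q)]\le2m^{-5}p .
\]
The second inequality in \eqref{eq:explains} is Lemma~\ref{lem:affine}.
\end{proof}

\subsubsection{Phases 3 and 4}

By Lemmas~\ref{lem:mapback} and~\ref{lem:junta} and Fact~\ref{fact:vc}, with probability at least $0.99$ the labels in Phase 3 agree with $\Gamma|_S$ to within $m^{-1/3}$ on $\mathcal Q$. In that case either Phase 3 rejects, or
\begin{equation}\label{eq:fit}
\big|Q(U)-\Gamma|_S(U)\big|\le2m^{-1/3}\qquad\text{for all }U\in\mathcal Q .
\end{equation}

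\begin{lemma}\label{lem:close}
If \eqref{eq:fit} holds and $Q(\R^k\setminus S)\le12m^{-1/4}$, then $\gamma(F\triangle F')<\eps p$ for some intersection $F'$ of $k$ halfspaces.
\end{lemma}
\begin{proof}
The set $U=\{z\in P:Q(z)>\Gamma(z)/\Gamma(S)\}$, defined by comparing densities, belongs to $\mathcal Q$. Inside $S$, the density of $Q$ exceeds that of $\Gamma|_S$ exactly on $U$. Therefore
\[
\dtv(Q,\Gamma|_S)=Q(\R^k\setminus S)+Q(U\cap S)-\Gamma|_S(U)=O(m^{-1/4}).
\]
Lemma~\ref{lem:twogauss} gives $\Gamma(S\triangle P)=O(m^{-1/4})\,\Gamma(S)$. By Lemma~\ref{lem:junta}, $\Gamma(S)\le2p$ and
\[
\Pr\big[1_F(x)\ne1_P(A(x)+\sigma_2g)\big]=O(m^{-1/4})\,p<\eps p .
\]
The same bound holds for some fixed value of $g$. For that value, $F'=\{x:A(x)+\sigma_2g\in P\}$ is an intersection of $k$ halfspaces.
\end{proof}

\subsubsection{Putting the pieces together}

\begin{theorem}\label{thm:no}
If $\gamma(F\triangle F')\ge\eps p$ for every intersection $F'$ of $k$ halfspaces, Algorithm 1 rejects with probability at least $0.9$.
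\end{theorem}
\begin{proof}
If Assumption~\ref{ass} fails, Phase 2 rejects with probability at least $1-e^{-5}$. Otherwise, with probability at least $0.99$, Phase 3 either rejects or produces a $Q$ satisfying \eqref{eq:fit}. By Lemma~\ref{lem:close}, such a $Q$ has $Q(\R^k\setminus S)>12m^{-1/4}$. Outside $S$ we have $q\le1/2$. So by Lemma~\ref{lem:mapback}, each round of Phase 4 rejects with probability at least
\[
\E_{t\sim Q}[1-q(t)]-O(m^{-4})\ge5m^{-1/4}.
\]
Phase 4 therefore rejects with probability at least $1-e^{-5}$.
\end{proof}

\subsection{Query complexity of Algorithm 1}

One evaluation of $H$ costs $O(km)$ queries. Phase 1 makes $O(m^{23}\cdot km)$ calls, and Phase 2 makes $O(\delta^{-1}M\cdot km)$ calls. Phases 3 and 4 make $O(m^{5/4}\cdot km)$ calls. The total is $O(m^{27})=\poly(k/\eps)$. Together with Theorems~\ref{thm:yes} and~\ref{thm:no}, this proves Theorem~\ref{thm:main}.

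\subsection{Proof of Lemma~\ref{lem:improve}}\label{sec:improve}

Let the columns of $(X,X')$ be $m$ independent draws from $\mu_R$. Let $\zeta=H(X)+\sigma_1G$ with $G$ a standard Gaussian matrix, so that $(X,\zeta)$ is a $\sigma_1$-frame. Write $\omega=(X,X',\zeta)$. Given $\omega$, let $O$ be Haar-random in $\Stab(\zeta)$. For $u\in\R^m$ put $d(u)=d(Xu,X'u)$, and let $\tau'=2\sqrt m\,\tau$. We must bound $\Pr[d(e_1)>4m\tau]$.

\medskip\noindent\emph{Step 1: Rotating nearly preserves the law.}
Consider the involution
\[
J(X,X',\zeta,O)=(XO,\,X'O,\,\zeta,\,O^{-1}).
\]
It preserves the reference measure in which the columns of $(X,X')$ are unconditioned $R$-correlated pairs, $\zeta$ is Lebesgue, and $O$ is Haar in $\Stab(\zeta)$. With respect to this measure, $(\omega,O)$ has a density $\phi$ proportional to
\[
1[X\in F^m]\,\exp\big(-\|\zeta-H(X)\|_{\mathrm F}^2/2\sigma_1^2\big).
\]
When check (c) passes, $XO\in F^m$. Since $\zeta O=\zeta$, we then also have $\|\zeta-H(XO)\|_{\mathrm F}\le\sigma_1\|G\|_{\mathrm F}+\kappa$. So the total variation distance between $(\omega,O)$ and $J(\omega,O)$ is
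\begin{equation}\label{eq:sym}
\E\Big[\Big(1-\frac{\phi\circ J}{\phi}\Big)_+\Big]\le\delta+\frac{\kappa\,\E\|G\|_{\mathrm F}}{\sigma_1}+\frac{\kappa^2}{2\sigma_1^2}\le2\delta .
\end{equation}

\medskip\noindent\emph{Step 2: Slightly perturbed frames pass the checks.}
For $I\subseteq[m]$, let $X^I$ be $X$ with the columns in $I$ replaced by those of $X'$. Suppose $d(e_j)\le\tau'$ for all $j\in I$. Given $X$ and $X'$, the law of $\zeta$ is then within $\sqrt m\,\tau'/\sigma_1=\negl$ of the law of $H(X^I)+\sigma_1G$. By \eqref{eq:dom}, for each of the checks (c) and (d),
\begin{equation}\label{eq:transfer}
\Pr\big[d(e_j)\le\tau'\text{ for all }j\in I,\text{ and the check fails on }(X^I,\zeta)\big]\le2\delta .
\end{equation}
By symmetry of the columns, this also holds for check (d) with any index $j$ in place of $1$.

\medskip\noindent\emph{Step 3: A large defect survives rotation.}
Suppose that $d(e_j)\le\tau'$ for all $j$, and that check (c) with the rotation $O$ passes on both $(X,\zeta)$ and $(X',\zeta)$. Then $XOe_1$ and $X'Oe_1$ lie in $F$, and $d(Oe_1)\le\sqrt m\,\tau'+2\kappa\le4m\tau$. By \eqref{eq:transfer}, the event that all $d(e_j)\le\tau'$ but $d(Oe_1)>4m\tau$ has probability at most $3\delta$. Applying $J$ and \eqref{eq:sym} gives
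\begin{equation}\label{eq:survive}
\Pr\big[d(e_1)>4m\tau,\text{ and }d(Oe_j)\le\tau'\text{ for all }j\big]\le5\delta .
\end{equation}

\medskip\noindent\emph{Step 4: Two orthogonal defects are rare.}
Fix $j$. When $\zeta$ is spread, draw $v_j$ uniformly from the vectors in $\Sigma(\zeta,\zeta^j)$ whose $j$-th coordinate is zero, independently of everything else given $\zeta$. Let $I=[m]\setminus\{j\}$, so that $X^Iv_j=X'v_j$. Suppose that $d(e_i)\le\tau$ for all $i\in I$, and that check (d) with the vector $v_j$ passes on both $(X,\zeta)$ and $(X^I,\zeta)$. Then $d(v_j)\le\sqrt m\,\tau+2\kappa\le\tau'$.

So if $d(e_j)$ and $d(v_j)$ both exceed $\tau'$, then either one of these checks fails, or $d(e_j)>\tau$ and $d(e_i)>\tau$ for some $i\neq j$. The columns are independent, so the second alternative has probability at most $m\eta^2$. The map $J$ does not change $\zeta$, so \eqref{eq:sym} still holds with $v_j$ adjoined. With \eqref{eq:transfer}, this gives
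\begin{equation}\label{eq:two}
\Pr\big[\zeta\text{ is spread},\ d(Oe_j)>\tau',\ d(Ov_j)>\tau'\big]\le m\eta^2+5\delta .
\end{equation}

\medskip\noindent\emph{Step 5: Apply the sphere lemma.}
Fix $\omega$ with $\zeta$ spread, and write $\Pi=\Pi_\zeta$. The slice $\Sigma(\zeta,\zeta^j)$ is the sphere with center $\Pi e_j$ and squared radius $1-\Pi_{jj}$, in an affine space of dimension $m-k-1$. The pair $(Oe_j,Ov_j)$ is a uniformly random pair of orthogonal vectors on it. After we center and normalize the sphere, their inner product is $-\Pi_{jj}/(1-\Pi_{jj})$, of absolute value at most $2m^{-2/3}$. Let $\mu_j(\omega)$ be the fraction of this slice on which $d(u)>\tau'$. There are two cases.

If $\sum_j\mu_j<1/2$, then with probability at least $1/2$ over $O$, all $d(Oe_j)\le\tau'$. By \eqref{eq:survive}, the probability that this case occurs and $d(e_1)>4m\tau$ is at most $10\delta$.

If $\sum_j\mu_j\ge1/2$, then some $\mu_j\ge1/(2m)$. By Lemma~\ref{lem:sphere}, the event in \eqref{eq:two} for this $j$ has conditional probability at least $1/(8m^2)$. Summing \eqref{eq:two} over $j$ shows that this case has probability at most $8m^3(m\eta^2+5\delta)$.

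Finally, $\zeta$ fails to be spread with probability at most $\delta$. Altogether,
\[
\Pr[d(e_1)>4m\tau]\le11\delta+8m^3(m\eta^2+5\delta)\le8m^4\eta^2+41m^3\delta .
\]
This completes the proof of Lemma~\ref{lem:improve}.\qed

\subsection{An application of Theorem~\ref{thm:main}: Proof of Corollary~\ref{cor:std}}

Let $N$ be the number of calls made by Algorithm 1. Simulate each sample by querying up to $O(\eps^{-1}\log N)$ independent points from $\gamma$ and returning the first one in $F$. If none of them lies in $F$, stop and accept.

Stopping early can only increase the acceptance probability, so members of the class are accepted with probability at least $0.9$. Suppose instead that $F$ is $\eps$-far from the class in the standard sense. The class contains the empty set, so $p\ge\eps$, and the simulation stops early with probability at most $0.01$. Since $p\le1$, the set $F$ is also $\eps$-far in relative distance. By Theorem~\ref{thm:no}, it is rejected with probability at least $0.89$. The number of queries is $O(N\eps^{-1}\log N)=\poly(k/\eps)$.\qed

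\end{document}
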